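\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\Bow}{\mathcal{D}_{\bowtie}}
\newcommand{\Pow}{\mathfrak{P}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\Sem}{\mathbf{S}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}[1]{\langle{#1}\rangle}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\jzu}{$\langle\vee,0,1\rangle$}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\Eq}{Eq}

\begin{document}

\title[Strongly Abelian algebras and congruence lifting]
{Strongly Abelian algebras and the congruence lifting of semilattice diagrams}
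\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T\r{u}ma and Wehrung found a finite diagram $\Bow$ of finite Boolean
semilattices that has no lifting, with respect to the congruence lattice
functor, in any variety with a weak difference term. We determine exactly
which systems of identities prevent a lifting: $\Bow$ can be lifted by
algebras with reducts in a given variety~$\VV$ if and only if $\VV$
contains a nontrivial strongly Abelian algebra. In that case the whole
category of \jzu-semilattices and \jzu-embeddings can be lifted by such
algebras.

It follows that a variety in which $\Bow$ has a lifting has no Taylor term,
and that every bounded lattice is a $0$,$1$-sublattice of the congruence
lattice of one of its members. This solves a problem of T\r{u}ma and
Wehrung. We also make Lampe's representation of \jzu-semilattices by
groupoids functorial, which answers a question of Gillibert and Wehrung.
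\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Pudl\'ak \cite{Pudl} proposed to represent distributive algebraic lattices
as congruence lattices of lattices by lifting whole diagrams of
semilattices and embeddings. T\r{u}ma and Wehrung \cite{Bowtie} showed that
this cannot always be done, shortly before Wehrung \cite{CLP} proved that
the representation itself may fail to exist. Their counterexample is a
diagram~$\Bow$ of eight finite Boolean semilattices. They proved that if
$\Bow$ has a lifting in a variety~$\VV$, then $M_3$ is a $0$,$1$-sublattice
of the congruence lattice of some member of~$\VV$. They deduced that $\VV$
has no weak difference term, and hence no nontrivial congruence lattice
identity. Their Problem~1 asks whether $M_3$ can be replaced by an
arbitrary finite lattice, if the bounds are disregarded and \emph{all}
finite poset-indexed diagrams of finite Boolean semilattices and
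\jzu-embeddings are assumed to have liftings in~$\VV$.

Some hypothesis on $\VV$ is needed to exclude a lifting. Lampe represented
every \jzu-semilattice by the compact congruences of a groupoid
\cite{Lamp82}, and later extended this to one arrow \cite{Lamp05}.
Gillibert and Wehrung \cite[Proposition~4-7.4]{GiWe} extended it to
diagrams indexed by finite posets, so $\Bow$ has a lifting by groupoids.
They left open whether Lampe's representation can be made functorial on
embeddings \cite[Section~1-1.1]{GiWe}. We know of no earlier result that
locates the boundary between these negative and positive theorems.

Here we locate it, for arbitrary systems of identities. The identities
of~$\VV$ are compatible with a lifting of~$\Bow$, further operations being
allowed, exactly when $\VV$ contains a nontrivial strongly Abelian algebra.
Moreover, when they are compatible with this one diagram, they are
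compatible with a functorial representation of all \jzu-semilattices
(Theorem~\ref{T:Equiv}). In particular, $\Bow$ has no lifting in a variety
satisfying a nontrivial idempotent Mal'cev condition, and none by monoids
with additional operations. Problem~1 of \cite{Bowtie} has a positive
answer, in a strong form: the diagram $\Bow$ alone forces
$0$,$1$-embeddings of all bounded lattices (Theorem~\ref{T:Main}).

The proof in \cite{Bowtie} reduces the question to affine algebras. That
reduction is not available here, and we work directly with central
tolerances. Our starting point, Lemma~\ref{L:Central}, comes from the
$M_3$ argument of \cite{Bowtie}. The use of Taylor identities in
Lemmas~\ref{L:Halving} and~\ref{L:Simple} is in the tradition of Kearnes and
Szendrei \cite{KeSz} and Kearnes and Kiss \cite[Chapter~3]{KeKi}.
Condition~(T1) below occurs in the work of Kearnes, Kiss, and Szendrei
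\cite[Lemma~3.2]{KKS}, who found nontrivial strongly Abelian algebras in all
nonaffine Abelian varieties. The proofs of Theorems~\ref{T:Main}
and~\ref{T:Equiv} given below are self-contained.

\section{Basic concepts}\label{S:Basic}

We identify a natural number $n$ with $\set{0,\dots,n-1}$, and we write
$\Pow(X)$ and $\Eq(X)$ for the lattices of subsets and of equivalence
relations of a set~$X$. An algebra is \emph{nontrivial} if it has at least
two elements. The least and the largest congruence of an algebra are
written $\zero$ and~$\one$, and $\Theta(x,y)$ is the congruence generated
by $\seq{x,y}$.

For a homomorphism $f\colon A\to B$, the map $\Con f\colon\Con A\to\Con B$
sends a congruence to the congruence generated by its image. This defines
the functor $\Con$, and its restriction $\Conc$ to compact congruences.
A \emph{lifting} of a diagram of semilattices is a diagram of algebras of
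one similarity type whose composition with $\Conc$ is naturally equivalent
to it. For finite semilattices, $\Conc$ may be replaced by $\Con$. We denote
by $\Sem$ the category of all \jzu-semilattices and \jzu-embeddings.

Let $\VV$ be a variety. A \emph{$\VV$-expansion} is an algebra whose
similarity type contains that of $\VV$ and whose reduct to the latter
belongs to~$\VV$. Members of $\VV$ are $\VV$-expansions.

A \emph{tolerance} of an algebra $C$ is a reflexive, symmetric, compatible
binary relation~$\tau$. Then $\tau\circ\tau$ is a tolerance, and the
transitive closure $\tau^*$ is a congruence. For strings,
$\vec a\equiv_\tau\vec b$ is meant entrywise. We say that $\tau$ is
\emph{central} if
\begin{equation}\label{Eq:TC}
 p(\vec a,\vec c)=p(\vec b,\vec c)\ \Longrightarrow\
 p(\vec a,\vec d)=p(\vec b,\vec d)
\end{equation}
for every polynomial $p$, all $\vec a\equiv_\tau\vec b$, and all $\vec c$,
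$\vec d$. The algebra is \emph{Abelian} if $\one$ is central. It is
\emph{strongly Abelian} (McKenzie \cite{McKe}) if
$p(a,\vec c)=p(b,\vec d)$ implies $p(a,\vec e)=p(b,\vec e)$, for every
polynomial $p$ and all $a$, $b$, $\vec c$, $\vec d$, $\vec e$. The next
fact is standard.

\begin{lemma}\label{L:Disjoint}
Let $\theta$ and $\eta_i$ be congruences with $\theta\cap\eta_i=\zero$ for
all~$i$. Then \eqref{Eq:TC} holds whenever $\vec a\equiv_\theta\vec b$ and
$\vec c\equiv\vec d$ modulo $\bigvee_i\eta_i$.
\end{lemma}

\begin{proof}
By transitivity we may assume that $\vec c\equiv_{\eta_i}\vec d$ for
one~$i$. If $p(\vec a,\vec c)=p(\vec b,\vec c)$, then $p(\vec a,\vec d)$ and
$p(\vec b,\vec d)$ are related by both $\eta_i$ and~$\theta$.
\end{proof}

\section{Taut algebras}\label{S:Taut}

A polynomial $t(x,\vec z)$ of $C$ is an \emph{exchange polynomial} if $C$
satisfies an identity
\begin{equation}\label{Eq:Exch}
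 t(x,\vec u(x,y))=t(y,\vec v(x,y)),
\end{equation}
where $\vec u(x,y)$ and $\vec v(x,y)$ are strings of the variables $x$
and~$y$. A \emph{Taylor term} of a variety is an idempotent term that
satisfies such an identity at each of its places. By Taylor \cite{Tayl},
a variety has a Taylor term if and only if it satisfies a nontrivial
idempotent Mal'cev condition.

\begin{definition}
An algebra $C$ is \emph{taut} if the following conditions hold.
\begin{enumerate}
\item[(T1)] Every exchange polynomial of $C$ is independent of its first
variable.
\item[(T2)] If $h$ is a polynomial and $\vec b$ is a string such that
$h(x,\vec b)=x$ for all $x$, then $h(x,\vec e)=x$ for all $x$ and~$\vec e$.
\end{enumerate}
\end{definition}

By permuting places and identifying variables, (T1) takes the following
form: if a polynomial $t$ satisfies an identity $t(\vec x)=t(\vec y)$ in
which $x_j$ and $y_j$ are different variables, then $t$ is independent of
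its place~$j$.

\begin{lemma}\label{L:SAtaut}
Every strongly Abelian algebra is taut.
\end{lemma}

\begin{proof}
Condition (T1) is immediate. In (T2) we have
$h(h(x,\vec e),\vec b)=h(x,\vec e)$. Therefore
$h(h(x,\vec e),\vec b)=h(x,\vec b)$, that is, $h(x,\vec e)=x$.
\end{proof}

We say that a tolerance $\tau$ is
\begin{itemize}
\item \emph{killed}, if $t(a,\vec e)=t(b,\vec e)$ for all
$\seq{a,b}\in\tau$, all exchange polynomials~$t$, and all~$\vec e$;
\item \emph{detected}, if for each $\seq{a,b}\in\tau$ with $a\neq b$ there
is an exchange polynomial $t$ such that $t(a,\vec e)\neq t(b,\vec e)$ for
all~$\vec e$.
\end{itemize}

\begin{lemma}\label{L:Dichotomy}
A central atom $\alpha$ of $\Con C$ is either killed or detected.
\end{lemma}

\begin{proof}
Let $\nu$ consist of the pairs $\seq{a,b}\in\alpha$ such that
$t(a,\vec e)=t(b,\vec e)$ for all exchange polynomials $t$ and
all~$\vec e$. This is an equivalence relation. Let $\seq{a,b}\in\nu$, let
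$q$ be a unary polynomial, and let $t$ be an exchange polynomial. Then
$t(q(x),q(z_0),q(z_1),\dots)$ is an exchange polynomial as well. So
$t(q(a),\vec e)=t(q(b),\vec e)$ for some $\vec e$, and thus, by centrality,
for all~$\vec e$. Hence $\nu$ is a congruence. If $\nu=\alpha$, then
$\alpha$ is killed. If $\nu=\zero$, then, by centrality again, $\alpha$ is
detected.
\end{proof}

\begin{lemma}\label{L:Halving}
Let $\sigma$ and $\tau$ be tolerances, with $\tau$ detected. If
$\sigma\cap\tau=\zero$, then $\sigma^*\cap\tau=\zero$.
\end{lemma}

\begin{proof}
It suffices to prove that $(\sigma\circ\sigma)\cap\tau=\zero$, and then to
iterate. Suppose that $a\equiv_\sigma m\equiv_\sigma b$, where
$\seq{a,b}\in\tau$ and $a\neq b$. Choose $t$ as in the definition of a
detected tolerance, with identity \eqref{Eq:Exch}, and put
$\vec e=\vec u(a,m)$. All entries of $\vec e$ and of $\vec v(a,m)$ lie in
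$\set{a,m}$, so
\[
 t(a,\vec e)=t(m,\vec v(a,m))\equiv_\sigma t(b,\vec e).
\]
Thus $t(a,\vec e)$ and $t(b,\vec e)$ are distinct elements related by
$\sigma\cap\tau$, a contradiction.
\end{proof}

\begin{lemma}\label{L:Simple}
A simple algebra $C$ with a nonzero, central, detected tolerance $\tau$ is
Abelian.
\end{lemma}

\begin{proof}
Note that $\tau^*=\one$. Let $E$ be $\tau$ viewed as a subalgebra of~$C^2$.
It contains the diagonal, so each exchange polynomial of $C$, acting
coordinatewise, is an exchange polynomial of~$E$. Hence the tolerance
\[
 \tau'=\set{\seq{\seq{z,x},\seq{z,y}}\in E^2\mid\seq{x,y}\in\tau}
\]
of $E$ is detected. Let $\rho$ be the tolerance of $E$ that relates
\begin{equation}\label{Eq:rho}
 \seq{p(\vec a,\vec c),p(\vec b,\vec c)}\quad\text{to}\quad
 \seq{p(\vec a,\vec d),p(\vec b,\vec d)},
\end{equation}
for all polynomials $p$ of $C$, all $\vec a\equiv_\tau\vec b$, and all
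$\vec c\equiv_\tau\vec d$. If the first coordinates in \eqref{Eq:rho} are
equal, then so are the second, because $\tau$ is central. So
$\rho\cap\tau'=\zero$, and Lemma~\ref{L:Halving} gives
$\rho^*\cap\tau'=\zero$. Therefore the tolerance
\[
 \sigma=\set{\seq{x,y}\mid
 \seq{z,x}\equiv_{\rho^*}\seq{z,y}\text{ for some }z}
\]
of $C$ satisfies $\sigma\cap\tau=\zero$. By Lemma~\ref{L:Halving} again,
$\sigma^*\neq\one$, whence $\sigma=\zero$.

Now let $\vec a\equiv_\tau\vec b$, and let $\vec c$, $\vec d$ be arbitrary
strings with $p(\vec a,\vec c)=p(\vec a,\vec d)$. As $\tau^*=\one$, the two
pairs in \eqref{Eq:rho} are related by~$\rho^*$. So
$\seq{p(\vec b,\vec c),p(\vec b,\vec d)}\in\sigma$, that is,
$p(\vec b,\vec c)=p(\vec b,\vec d)$. Using $\tau^*=\one$ once more, we
obtain the same implication for arbitrary $\vec a$ and~$\vec b$.
\end{proof}

The second part of the next proof is an argument of Eckmann--Hilton type.

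\begin{lemma}\label{L:Killed}
If the largest congruence of $C$ is a join of central, killed congruences,
then $C$ is taut.
\end{lemma}

\begin{proof}
Any two strings of equal length are linked by a finite sequence of strings
in which consecutive members are congruent modulo one of the given
congruences. This yields (T1) at once.

For (T2), write $T_{\vec p}(x)=h(x,\vec p)$, so that $T_{\vec b}$ is the
identity map. We claim that these maps commute with each other. Since
$T_{\vec b}$ commutes with all of them, it suffices to show that this
property passes from $T_{\vec p}$ to $T_{\vec q}$ whenever
$\vec p\equiv_\theta\vec q$ for a central congruence~$\theta$. Fix $x\in C$.
The equation
\[
 T_{\vec p}T_{\vec c}T_{\vec q}(x)=T_{\vec q}T_{\vec c}T_{\vec p}(x)
\]
holds for $\vec c=\vec b$. Its two sides come from a single polynomial,
evaluated at the $\theta$-congruent strings $\seq{\vec p,\vec q}$ and
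$\seq{\vec q,\vec p}$. By centrality it holds for all~$\vec c$. Put
$y=T_{\vec c}T_{\vec q}(x)$ and $y'=T_{\vec q}T_{\vec c}(x)$. Since
$T_{\vec p}$ commutes with the other maps, the equation reads
$h(y,\vec p)=h(y',\vec p)$, and we have
$y\equiv_\theta T_{\vec c}T_{\vec p}(x)=T_{\vec p}T_{\vec c}(x)
\equiv_\theta y'$. Centrality gives $h(y,\vec b)=h(y',\vec b)$, that is,
$y=y'$. This proves the claim.

Thus $H(x,\vec p,\vec c)=h(h(x,\vec p),\vec c)$ satisfies the identity
$H(x,\vec p,\vec c)=H(x,\vec c,\vec p)$. By (T1), it is independent
of~$\vec p$. Hence $h(x,\vec e)=H(x,\vec e,\vec b)=H(x,\vec b,\vec b)=x$.
\end{proof}

\section{The diagram $\Bow$ and the main results}\label{S:Diagram}

The diagram $\Bow$ of \cite{Bowtie} has four levels. They consist of one
copy of $\Pow(1)$, three copies of $\Pow(2)$, three copies of $\Pow(3)$, and
one copy of~$\Pow(4)$. All arrows are \jzu-embeddings. The bottom vertex is
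mapped to each copy of $\Pow(2)$ by the only such embedding. For $i<3$, the
$i$th copy of $\Pow(2)$ is mapped to \emph{every} copy of $\Pow(3)$ by the
embedding $f_i$, where the images of $\set{0}$ and $\set{1}$ are
\[
 \set{0,1},\ \set{0,2}\ \text{ for }f_0;\qquad
 \set{0,1},\ \set{1,2}\ \text{ for }f_1;\qquad
 \set{0,2},\ \set{1,2}\ \text{ for }f_2.
\]
For $k<3$, the $k$th copy of $\Pow(3)$ is mapped to $\Pow(4)$ by
\[
 u_k(X)=\begin{cases}
 X,&\text{if }X\subseteq\set{k},\\
 X\cup\set{3},&\text{otherwise}.
 \end{cases}
\]

Our first result strengthens both conclusions of
\cite[Theorem~4.1]{Bowtie}, under the same hypothesis.

\begin{theorem}\label{T:Main}
Suppose that $\Bow$ has a lifting in a variety~$\VV$. Then the following
statements hold.
\begin{enumerate}
\item[(a)] The three algebras that lift the copies of $\Pow(2)$ are taut.
\item[(b)] $\VV$ contains a nontrivial strongly Abelian algebra.
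\item[(c)] Every bounded lattice has a $0$,$1$-lattice embedding into
$\Con U$, for some $U\in\VV$.
\item[(d)] $\VV$ has no Taylor term.
\end{enumerate}
\end{theorem}

The second shows that (b) is the strongest possible conclusion among those
that pass from a variety to any variety containing its reducts.

\begin{theorem}\label{T:Equiv}
For any variety $\VV$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Bow$ has a lifting by $\VV$-expansions.
\item[(ii)] $\VV$ contains a nontrivial strongly Abelian algebra.
\item[(iii)] There is a functor $\Phi$, from $\Sem$ to the $\VV$-expansions
of some fixed similarity type, such that $\Conc\Phi$ is naturally equivalent
to the identity.
\item[(iv)] Some $\VV$-expansion has congruence lattice isomorphic to
$\Eq(4)$.
\end{enumerate}
\end{theorem}

The passage from (ii) to (iii) uses the following functorial form of Lampe's
theorem. Recall that a groupoid is a set with one binary operation.

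\begin{theorem}\label{T:Groupoid}
There is a functor $\Gamma$, from $\Sem$ to groupoids and their embeddings,
such that $\Conc\Gamma$ is naturally equivalent to the identity.
\end{theorem}

\section{Liftings of $\Bow$ are taut}\label{S:Lift}

Consider a lifting of $\Bow$ by algebras of any similarity type. Denote its
vertices, level by level, by $A$; $A_0$, $A_1$, $A_2$; $B_0$, $B_1$, $B_2$;
and~$B$. No arrow of $\Bow$ sends a nonzero element to zero, so the
homomorphisms of the lifting are injective, and we regard them as
inclusions. Let $\eps_k\colon\Pow(3)\to\Con B_k$ be the given isomorphisms.
The algebra $A$ is simple, and $A^2$ generates the largest congruence of
each~$A_j$.

\begin{lemma}\label{L:Central}
Both atoms of $\Con A_j$ are central, for each $j<3$.
\end{lemma}

\begin{proof}
Put $U=B_0\cap B_1\cap B_2$, and put $\theta_P=\eps_0(P)\cap U^2$ for each
two-element subset $P$ of~$3$. Let $x,y\in U$, and let $\eps_k(X_k)$ be the
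congruence of $B_k$ generated by $\seq{x,y}$. Passing to $B$, we get
$u_0(X_0)=u_1(X_1)=u_2(X_2)$. This forces $X_0=X_1=X_2$, and this set is not
a singleton. Hence the three congruences $\theta_P$ of $U$ meet pairwise
in~$\zero$.

Each atom of $\Con A_j$ is contained in some $\theta_P$. Let $Q$ and $R$ be
the other two-element subsets of~$3$. They are the images of the atoms of
$\Pow(2)$ under some~$f_i$. So $\theta_Q\vee\theta_R$ contains $A_i^2$,
hence $A^2$, and hence~$A_j^2$. Now apply Lemma~\ref{L:Disjoint} in~$U$.
\end{proof}

\begin{proposition}\label{P:LiftTaut}
The algebra $A_j$ is taut, for each $j<3$.
\end{proposition}

\begin{proof}
Put $C=A_j$ and $\Con C=\set{\zero,\alpha,\beta,\one}$. Since $A$ is simple
and $A^2$ generates~$\one$, both $\alpha$ and $\beta$ restrict to the
identity on~$A$. Fix $o\in A$, and write $\vec o$ for any string with all
entries~$o$. Let $\sigma$ be the tolerance of $C$ that consists of all pairs
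\begin{equation}\label{Eq:sigma}
 \seq{s(\vec a,\vec e),s(\vec b,\vec e)},\quad
 \text{with $s$ a term, $\vec a$ and $\vec b$ in $A$, and $\vec e$ in $C$}.
\end{equation}
It contains $A^2$, so $\sigma^*=\one$.

By Lemmas~\ref{L:Killed} and~\ref{L:Central}, it suffices to prove that
$\alpha$ and $\beta$ are killed. Suppose that $\alpha$, say, is not. Then it
is detected, by Lemma~\ref{L:Dichotomy}. The image of $\alpha$ in the simple
algebra $C/\beta$ is a nonzero tolerance. Two $\alpha$-congruent elements
are $\beta$-congruent only if they are equal, so this tolerance is central
and detected. By Lemma~\ref{L:Simple}, $C/\beta$ is Abelian. By
Lemma~\ref{L:Dichotomy}, two cases remain.

\smallskip
\emph{Case 1: $\beta$ is detected.} Then $C/\alpha$ is Abelian too. Suppose
that a pair \eqref{Eq:sigma} belongs to~$\alpha$. As $C/\alpha$ is Abelian,
$s(\vec a,\vec o)\equiv_\alpha s(\vec b,\vec o)$. These elements lie in $A$,
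so they are equal. As $C/\beta$ is Abelian, the pair \eqref{Eq:sigma}
belongs to~$\beta$, and so its entries are equal. Thus
$\sigma\cap\alpha=\zero$. Lemma~\ref{L:Halving} gives
$\sigma^*\cap\alpha=\zero$, a contradiction.

\smallskip
\emph{Case 2: $\beta$ is killed.} Choose an exchange polynomial $t$ that
detects some pair of distinct $\alpha$-congruent elements. Write
$t(x,\vec z)=w(x,\vec z,\vec g)$, with $w$ a term and $\vec g$ in $C$, and
put $r(x)=w(x,\vec o,\vec o)$. Since $\alpha$ is central, $r$ is not
constant. Since $\beta$ is central and killed, $r$ is constant on each
$\beta$-block. As $\alpha\vee\beta=\one$, the range of $r$ therefore lies in
a single $\alpha$-block. But $r$ maps $A$ into $A$, so it is constant
on~$A$.

For a pair \eqref{Eq:sigma} we thus have
$r(s(\vec a,\vec o))=r(s(\vec b,\vec o))$. As $C/\beta$ is Abelian, the
elements $r(s(\vec a,\vec e))$ and $r(s(\vec b,\vec e))$ are
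$\beta$-congruent. They are also $\alpha$-congruent, and hence equal. So the
kernel of $r$ contains $\sigma^*=\one$, a contradiction.
\end{proof}

The same tools apply to the single lattice $\Eq(4)$. For finite algebras,
results of this kind belong to tame congruence theory \cite{HoMc}.

\begin{proposition}\label{P:Eq4}
If $\Con C\cong\Eq(4)$, then $C$ is taut.
\end{proposition}

\begin{proof}
Identify $\Con C$ with $\Eq(4)$, and denote partitions by their
nonsingleton blocks. By symmetry and Lemma~\ref{L:Killed}, it suffices to
show that the atom $\alpha=(01)$ is central and killed. The other atoms join
to~$\one$, so $\alpha$ is central by Lemma~\ref{L:Disjoint}. Put
$\beta=(23)$ and $\gamma=(02)(13)$, and consider the tolerance
$\sigma=(\beta\circ\gamma)\cap(\gamma\circ\beta)$ of~$C$. Then
$\sigma^*=\beta\vee\gamma=\one$. If $a\equiv_\beta m\equiv_\gamma b$ and
$a\equiv_\alpha b$, then $m=b$ because $(\alpha\vee\beta)\cap\gamma=\zero$,
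and then $a=b$ because $\alpha\cap\beta=\zero$. So
$\sigma\cap\alpha=\zero$. By Lemma~\ref{L:Halving}, $\alpha$ is not
detected. By Lemma~\ref{L:Dichotomy}, it is killed.
\end{proof}

\section{From taut algebras to strongly Abelian algebras}\label{S:Select}

Let $C$ be an algebra, and let $\mathcal P$ be the set of its polynomial
operations in a fixed countably infinite set of variables. A
\emph{substitution} $\sigma$ replaces each variable by a variable or by an
element of~$C$. A \emph{selector} is a map $\pi$ that assigns to each
$t\in\mathcal P$ either a variable or the symbol~$*$, in such a way that
\[
 \pi(\sigma t)=\sigma\pi(t)
 \quad\text{for all }t\in\mathcal P\text{ and all substitutions }\sigma.
\]
On the right hand side, elements of $C$ are read as $*$, and $\sigma{*}=*$.
Selectors are a pointed version of the minor-preserving maps to projections
studied in \cite{BOP}. If $\pi(t)$ is a variable, then it occurs in every
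expression for~$t$, as we see by substituting constants for the variables
that do not occur. A selector is \emph{trivial} if its only value is~$*$.

\begin{lemma}\label{L:Selector}
Every nontrivial taut algebra $C$ has a nontrivial selector.
\end{lemma}

\begin{proof}
For idempotent polynomials $m$ and $m'$, of arities $n$ and $n'$, put
\[
 (m\star m')(x_{ij}\mid i<n,\ j<n')=
 m\bigl(m'(x_{ij}\mid j<n')\mid i<n\bigr).
\]
This polynomial is idempotent. It becomes $m$ when each $x_{ij}$ is replaced
by~$x_i$, and $m'$ when each $x_{ij}$ is replaced by~$x_j$. For $m'=m$, it
follows from (T1) that $m\star m$ is independent of $x_{ij}$ whenever
$i\neq j$. Hence
\begin{equation}\label{Eq:Diag}
 (m\star m)(x_{ij}\mid i,j<n)=m(x_{ii}\mid i<n).
\end{equation}

For $j<n$, let $\theta_{m,j}$ be the equivalence relation on the set $C$
that relates $a$ to $b$ if replacing $a$ by $b$ in place $j$ never changes
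the value of~$m$. Applying \eqref{Eq:Diag} to arrays whose rows other than
the $j$th are constant, we get
\begin{equation}\label{Eq:Proj}
 m(\vec a)\equiv a_j\pmod{\theta_{m,j}}\quad\text{for all }\vec a.
\end{equation}
Put $s(x,y)=m(y,\dots,y,x,y,\dots,y)$, with $x$ in place~$j$. Then, modulo
$\theta_{m,j}$,
\begin{equation}\label{Eq:s}
 s(a,b)\equiv a,\qquad\text{and}\qquad
 a\equiv b\text{ implies }s(a,b)=b.
\end{equation}
The second statement shows that $\theta_{m,j}$ is the \emph{least}
equivalence relation that satisfies \eqref{Eq:Proj}.

Any finitely many idempotent polynomials $m_l$ are obtained, by identifying
variables, from their $\star$-product~$M$. Being idempotent, $M$ depends on
some place~$J$, so $\theta_{M,J}\neq C^2$. By \eqref{Eq:Proj} for $M$, and
by minimality, there are places $j_l$ with
$\theta_{m_l,j_l}\subseteq\theta_{M,J}$. By compactness of a product of
finite sets, we can therefore choose a place $j(m)$ for \emph{every}
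idempotent polynomial $m$, in such a way that any finitely many of the
relations $\theta_m=\theta_{m,j(m)}$ generate an equivalence relation
different from~$C^2$.

The relations $\theta_m$ form an upward directed family. Indeed, let
$M=m\star m'$. There is $k$ such that $m(\vec a)\equiv a_k\pmod{\theta_M}$
for all~$\vec a$. Then $a_k\equiv a_{j(m)}$ modulo $\theta_M\vee\theta_m$
for all~$\vec a$, which forces $k=j(m)$. So $\theta_m\subseteq\theta_M$, and
likewise $\theta_{m'}\subseteq\theta_M$.

For $t,t'\in\mathcal P$, write $t\sim t'$ if there is $m$ such that $t$ and
$t'$ have $\theta_m$-congruent values under every assignment of the
variables. This is an equivalence relation, and substitutions preserve it.
No variable is equivalent to a constant or to another variable. By
\eqref{Eq:Proj}, every idempotent polynomial is equivalent to a variable.
Put $\pi(t)=x$ if $t$ is equivalent to the variable~$x$, and $\pi(t)=*$ if
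there is no such variable. Clearly $\pi(\sigma t)=\sigma\pi(t)$ whenever
$\pi(t)\neq*$. It remains to prove that if $\pi(\sigma t)$ is a
variable~$x$, then $\pi(t)\neq*$.

Write $t=t(\vec w,\vec z)$, where $\vec w$ lists the variables that $\sigma$
sends to~$x$. There are $m$ and a string $\vec c$ in $C$ such that
$t(a,\dots,a,\vec c)\equiv a\pmod{\theta_m}$ for all $a\in C$. Let $s$ be
associated with $m$ and $j(m)$ as above, let $y$ be a new variable, and put
$N(\vec w,\vec z,y)=s(t(\vec w,\vec z),y)$. By \eqref{Eq:s}, we have
$N\sim t$ and $N(a,\dots,a,\vec c,a)=a$ for all~$a$. By (T2), the latter
equation remains true with any string in place of~$\vec c$. In particular,
$N$ is idempotent. So $N$, and therefore $t$, is equivalent to a variable.
\end{proof}

For a set $X$ with a base point $o$ and a nonempty set $I$, let $X^{(I)}$ be
the set of maps $I\to X$ with finite range. A partial map $\lambda$ from $I$
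to $n\times I$ defines an $n$-ary operation $[\lambda]$ on $X^{(I)}$ by
\[
 [\lambda](\xi_0,\dots,\xi_{n-1})(i)=\begin{cases}
 \xi_k(i'),&\text{if }\lambda(i)=\seq{k,i'},\\
 o,&\text{if }\lambda(i)\text{ is undefined}.
 \end{cases}
\]
We call these operations \emph{selections}. For finite $I$ they are the
operations of a matrix power of a pointed set, whose connection with
strongly Abelian algebras goes back to \cite{McKe}.

\begin{proposition}\label{P:Model}
Suppose that some nontrivial $\VV$-expansion $C$ is taut. Then there are a
nonempty set $I$ and partial maps $\lambda_f$, for the operation symbols $f$
of~$\VV$, such that $X^{(I)}$ with the operations $[\lambda_f]$ is a
strongly Abelian member of~$\VV$, for every pointed set~$X$.
\end{proposition}

\begin{proof}
Let $I$ be the set of nontrivial selectors of~$C$. It is nonempty by
Lemma~\ref{L:Selector}. Fix $c\in C$. For $\pi\in I$, an $n$-ary polynomial
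operation $f$ of~$C$, and $k<n$, define a selector $\pi_{f,k}$ by
\[
 \pi_{f,k}(t)=\pi\bigl(f(c,\dots,c,t,c,\dots,c)\bigr),
 \quad\text{with $t$ in place $k$}.
\]

Let $t_0,\dots,t_{n-1}\in\mathcal P$ be written in pairwise disjoint sets of
variables, and let $x$ be a variable of~$t_k$. Whether $\pi$ takes the value
$x$ is not affected by substituting constants for other variables. Apply
this to $f(t_0,\dots,t_{n-1})$, and also to
$f(z_0,\dots,t_k,\dots,z_{n-1})$, where the $z_l$ are new variables. We
obtain
\[
 \pi(f(t_0,\dots,t_{n-1}))=x\ \Longleftrightarrow\ \pi_{f,k}(t_k)=x.
\]
It follows that at most one of the selectors $\pi_{f,k}$, for $k<n$, is
nontrivial, and that
\begin{equation}\label{Eq:Chain}
 \pi(f(t_0,\dots,t_{n-1}))=\begin{cases}
 \pi_{f,k}(t_k),&\text{if }\pi_{f,k}\text{ is nontrivial},\\
 *,&\text{if all the }\pi_{f,k}\text{ are trivial}.
 \end{cases}
\end{equation}
By identifying variables, \eqref{Eq:Chain} extends to arbitrary
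$t_0,\dots,t_{n-1}\in\mathcal P$.

Put $\lambda_f(\pi)=\seq{k,\pi_{f,k}}$ in the first case of
\eqref{Eq:Chain}, and leave $\lambda_f(\pi)$ undefined in the second. If $f$
is a projection, then $[\lambda_f]$ is the same projection. If
$F=f(g_0,\dots,g_{n-1})$, then \eqref{Eq:Chain} shows that
$\pi_{F,j}=(\pi_{f,k})_{g_k,j}$ in the first case, and that $\pi_{F,j}$ is
trivial in the second. This means that
$[\lambda_F]=[\lambda_f]([\lambda_{g_0}],\dots,[\lambda_{g_{n-1}}])$. Since
$\lambda_f$ depends only on the operation~$f$, the selections $[\lambda_f]$
satisfy every identity of~$C$, and in particular those of~$\VV$.

Finally, each coordinate of a polynomial of $X^{(I)}$ is either constant or
a coordinate of a single argument. Hence this algebra is strongly Abelian.
\end{proof}

\section{Proof of Theorem~\ref{T:Groupoid}}\label{S:Groupoid}

We use semilattice-valued distances, which go back to J\'onsson
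\cite{Jons}. Iterated free extensions, closest points, and chains of three
links are familiar from the representation theorems of Gr\"atzer and Schmidt
\cite{GrSc} and Lampe \cite{Lamp82}. The point of the construction below is
that it involves no choices.

Let $S$ be a \jzu-semilattice. If $0=1$ in $S$, let $\Gamma(S)$ be the
one-element groupoid $\set{0}$; in $\Sem$ there are no arrows between such
an $S$ and a semilattice with $0\neq1$. Assume from now on that $0\neq1$.

A \emph{space} is a set with a symmetric $S$-valued function $d$ such that
$d(x,y)=0$ exactly when $x=y$, and $d(x,z)\leq d(x,y)\vee d(y,z)$.
A \emph{contraction} is a map $f$ with $d(fx,fy)\leq d(x,y)$. In a product
of two spaces, the distance is the join of the distances of the coordinates.
The \emph{sum} of a family of spaces is their disjoint union, with distance
$1$ between points of different summands.

Let $D$ be a nonempty subset of a space~$W$. A \emph{foot} of $u\in W$ is a
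point $v\in D$ such that $d(u,v)\leq d(u,w)$ for all $w\in D$. We say that
$D$ is \emph{well placed} in $W$ if any $u,u'\in W$ have respective feet
$v$, $v'$ with $d(v,v')\leq d(u,u')$. In that case, given a contraction
$f\colon D\to Y$, we put
\[
 d_f(u,u')=d(u,v)\vee d(fv,fv')\vee d(v',u').
\]
Any feet may be used in this formula, since two feet $v$, $v_1$ of $u$
satisfy $d(fv,fv_1)\leq d(v,v_1)\leq d(u,v)=d(u,v_1)$.

\begin{lemma}\label{L:Glue}
Let $D$ be well placed in $W$, let $f\colon D\to Y$ be a contraction, and
suppose that $d(u,u')$ and $d_f(u,u')$ are comparable for all $u,u'\in W$.
Let $Z$ be the disjoint union of $Y$ and $W\setminus D$, and extend $f$ by
the identity to $g\colon W\to Z$. Then the distance of $Y$ extends to a
distance on $Z$ such that
\begin{equation}\label{Eq:Glue}
 d(gu,y)=d(u,v)\vee d(fv,y),\qquad
 d(gu,gu')=\min\set{d(u,u'),d_f(u,u')},
\end{equation}
for all $u,u'\in W$, all $y\in Y$, and any foot $v$ of~$u$. Furthermore, $Y$
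is well placed in $Z$, and $fv$ is a foot of~$gu$.
\end{lemma}

\begin{proof}
For $s\in S$, let $W/s$ and $Y/s$ be the quotients by the equivalence
relation $d(x,y)\leq s$. Form the disjoint union of $Y/s$ and $W/s$, and
identify the class of each $w\in D$ with the class of~$fw$. As $f$ is a
contraction, distinct elements of $Y/s$ remain distinct. Let $\kappa_s$ be
the natural map from $Z$ to the resulting set.

The class of $u$ meets $D$ exactly when $d(u,v)\leq s$. Hence
$\kappa_s(gu)=\kappa_s(y)$ if and only if $d(u,v)\vee d(fv,y)\leq s$.
Likewise, $\kappa_s(gu)=\kappa_s(gu')$ if and only if $d(u,u')\leq s$ or
$d_f(u,u')\leq s$. So, for any $z,z'\in Z$, there is a least $s$ with
$\kappa_s(z)=\kappa_s(z')$. It is given by \eqref{Eq:Glue}, or by the
distance of $Y$, and the equation holds for all larger~$s$. As $\kappa_0$ is
injective, this defines a distance.

By \eqref{Eq:Glue}, $fv$ is a foot of $gu$ and $d(fv,y)\leq d(gu,y)$. If
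$v$, $v'$ are feet of $u$, $u'$ with $d(v,v')\leq d(u,u')$, then $d(fv,fv')$
lies below both $d(u,u')$ and $d_f(u,u')$. So $Y$ is well placed.
\end{proof}

A \emph{stage} consists of a space $Y$, a well placed subset $X$, and a
contraction $\seq{x,p}\mapsto x\cdot p$ from $X\times X$ to $Y$ such that
\begin{equation}\label{Eq:Isom}
 d(x\cdot p,x'\cdot p')=d(x,x')\vee d(p,p')
 \quad\text{whenever }d(p,p')\neq1.
\end{equation}
The initial stage is $Y_0=S$, with $d(s,t)=s\vee t$ for $s\neq t$, together
with $X_0=\set{0}$ and $0\cdot0=0$.

\subsection*{The next stage}
Given a stage $\seq{X,Y}$, let $Q$ be the set of quadruples
$q=\seq{a,b,a',b'}$ in $Y$ such that $a\neq b$ and $d(a',b')\leq d(a,b)$.
Let $X^+$ be the sum of $Y$ and of new one-point spaces $\set{q_i}$, for
$q\in Q$ and $i<3$. Then $X$ is well placed in~$X^+$, every point of $X$
being a foot of~$q_i$.

For $q\in Q$, take three copies $L_i=\set{x^i\mid x\in X^+}$ of $X^+$, for
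$i<3$, and identify $b^0$ with $a^1$ and $b^1$ with~$a^2$. Two applications
of Lemma~\ref{L:Glue}, with $D$ a single point, make the result a space
$W_q$. Each $L_i$ keeps its distance, and
\[
 d(x^i,y^{i+1})=d(x,b)\vee d(a,y),\qquad
 d(x^0,y^2)=d(x,b)\vee d(a,b)\vee d(a,y).
\]
Let $W$ be the sum of $X^+\times Y$ and of all the spaces $W_q$. Let $D$
consist of $X\times X$ and of the points $a^0$ and $b^2$ of each~$W_q$.
Define $f\colon D\to X^+$ by
\[
 f(x,p)=x\cdot p,\qquad f(a^0)=a',\qquad f(b^2)=b'.
\]
As $d(a^0,b^2)=d(a,b)$, this map is a contraction.

We check the hypotheses of Lemma~\ref{L:Glue}. A foot of a point within its
own summand is a foot in~$D$. If $d(u,u')=1$, then any feet will do, and
comparability is automatic. So we only need to consider the following pairs
$u$, $u'$.

\begin{enumerate}
\item $u=\seq{x,p}$ and $u'=\seq{x',p'}$ lie in $X^+\times Y$, and
$d(p,p')\neq1$. Working coordinatewise, choose feet $v$, $v'$ whose distance
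in each coordinate lies below that of $u$, $u'$. Then \eqref{Eq:Isom} gives
$d(fv,fv')=d(v,v')$, whence $d(u,u')\leq d_f(u,u')$.

\item $u$ and $u'$ both lie in $L_0\cup L_1$, or both in $L_1\cup L_2$,
within some $W_q$. The distance formulas show that $a^0$ is a foot of every
point of $L_0\cup L_1$, and that $b^2$ is a foot of every point of
$L_1\cup L_2$. So $u$ and $u'$ have a common foot, and again
$d(u,u')\leq d_f(u,u')$.

\item $u=x^0$ and $u'=y^2$ within some $W_q$. The feet $a^0$ and $b^2$ have
distance $d(a,b)\leq d(u,u')$, and
$d_f(u,u')=d(x,a)\vee d(a',b')\vee d(b,y)\leq d(u,u')$.
\end{enumerate}

Lemma~\ref{L:Glue} now yields a space $Y^+$, in which $X^+$ is well placed,
and a contraction $g\colon W\to Y^+$. For $x\in X^+$, put
\[
 x\cdot p=g(x,p)\ \text{ for }p\in Y,\qquad
 x\cdot q_i=g(x^i)\ \text{ with }x^i\in W_q.
\]
This extends the previous operation. If $p,p'\in X^+$ and $d(p,p')\neq1$,
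then either $p,p'\in Y$, or $p=p'=q_i$ for some $q$ and~$i$. So
\eqref{Eq:Isom} follows from (1), (2), and \eqref{Eq:Glue}. In particular
the operation is a contraction, and $\seq{X^+,Y^+}$ is a stage. For each
$q=\seq{a,b,a',b'}\in Q$ we have
\begin{equation}\label{Eq:Links}
 a'=a\cdot q_0,\qquad b\cdot q_0=a\cdot q_1,\qquad
 b\cdot q_1=a\cdot q_2,\qquad b\cdot q_2=b'.
\end{equation}

\subsection*{The congruences}
Iterating, we get $X_0\subseteq Y_0\subseteq X_1\subseteq Y_1\subseteq\cdots$.
The union is a groupoid $\Gamma(S)$, whose multiplication is a contraction.
Hence $\eps(s)=\set{\seq{x,y}\mid d(x,y)\leq s}$ is a congruence for each
$s\in S$. By \eqref{Eq:Links}, $d(a',b')\leq d(a,b)$ implies that
$\seq{a',b'}\in\Theta(a,b)$. Therefore
\[
 \Theta(a,b)=\eps(d(a,b))\quad\text{for all }a,b\in\Gamma(S).
\]
In particular $\eps(s)=\Theta(0,s)$, and $\eps$ is an order-embedding. For
distinct $s,t\in S$ we have
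$\eps(s\vee t)=\Theta(s,t)\subseteq\Theta(0,s)\vee\Theta(0,t)$. So $\eps$
preserves joins. Its range contains all principal congruences, and thus it
is an isomorphism from $S$ onto $\Conc\Gamma(S)$.

\subsection*{The arrows}
Let $\varphi\colon S\to T$ be an arrow of~$\Sem$. A \emph{$\varphi$-map} is
a map $h$, from a space over $S$ to a space over $T$, such that
$d(hx,hy)=\varphi(d(x,y))$. Such a map is injective. We construct
inductively $\varphi$-maps $h\colon Y_n(S)\to Y_n(T)$ that send $X_n(S)$
into $X_n(T)$, preserve the operation, and send feet to feet. All feet of a
point are at the same distance from it, so it is enough to check the last
condition on one foot of each point. We begin with $h=\varphi$.

Given $h$ at one stage, it sends each $q\in Q$ to a quadruple $hq$ of the
same kind. Extend it to $X^+$ by $q_i\mapsto(hq)_i$. The extension is a
$\varphi$-map, because $h$ is injective and $\varphi(1)=1$, and it sends
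feet to feet. It induces a $\varphi$-map on $W$, sending $\seq{x,p}$ to
$\seq{hx,hp}$ and $x^i\in W_q$ to $(hx)^i\in W_{hq}$. This map sends $D$
into $D$ and commutes with~$f$. By the description of feet given above, it
sends feet to feet; in particular, points outside $D$ remain outside~$D$.
So it induces a map on $Y^+$ that preserves the operation. By
\eqref{Eq:Glue} and the last assertion of Lemma~\ref{L:Glue}, this is a
$\varphi$-map that sends feet to feet.

The union of these maps is an embedding
$\Gamma(\varphi)\colon\Gamma(S)\to\Gamma(T)$. The defining rules respect
identities and composition, so $\Gamma$ is a functor. Finally,
$\Gamma(\varphi)$ extends~$\varphi$, so $\Conc\Gamma(\varphi)$ sends
$\Theta(0,s)$ to $\Theta(0,\varphi(s))$. Thus $\eps$ is natural, and
Theorem~\ref{T:Groupoid} is proved.

\section{Proof of Theorems~\ref{T:Main} and~\ref{T:Equiv}}\label{S:Proofs}

We begin with Theorem~\ref{T:Equiv}. Clearly (iii) implies (i) and~(iv).
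Each of (i), (ii), (iv) provides a nontrivial taut $\VV$-expansion, by
Proposition~\ref{P:LiftTaut}, Lemma~\ref{L:SAtaut}, and
Proposition~\ref{P:Eq4}, respectively. So it suffices to derive (ii) and
(iii) from the existence of such an algebra. Let $I$ and the maps
$\lambda_f$ be given by Proposition~\ref{P:Model}. Taking for $X$ a
two-element set, we get~(ii).

For $S$ in $\Sem$, give $\Gamma(S)$ the base point~$0$. Let $\Phi(S)$ be the
set $\Gamma(S)^{(I)}$, endowed with the coordinatewise multiplication and
with all selections, each operation symbol $f$ of $\VV$ being interpreted
as~$[\lambda_f]$. This is a $\VV$-expansion, of a similarity type that does
not depend on~$S$. Each $\Gamma(\varphi)$ preserves the base point, so it
induces a homomorphism $\Phi(\varphi)$ coordinatewise. Thus $\Phi$ is a
functor.

Write $\bar a$ for the constant map with value~$a$. A congruence $\theta$ of
$\Gamma(S)$ defines, coordinatewise, a congruence $\theta^I$ of $\Phi(S)$.
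Conversely, let $\Psi\in\Con\Phi(S)$, and consider the congruence
$\theta=\set{\seq{a,b}\mid\bar a\equiv_\Psi\bar b}$ of $\Gamma(S)$. For each
$i\in I$ the map $\xi\mapsto\overline{\xi(i)}$ is a selection, so
$\Psi\subseteq\theta^I$. Now let $\seq{\xi,\eta}\in\theta^I$, and let
$\seq{a_k,b_k}$, for $k<n$, list the distinct pairs $\seq{\xi(i),\eta(i)}$.
Put $\lambda(i)=\seq{k,i}$ when $\seq{\xi(i),\eta(i)}=\seq{a_k,b_k}$. Then
\[
 \xi=[\lambda](\bar a_0,\dots,\bar a_{n-1})\equiv_\Psi
 [\lambda](\bar b_0,\dots,\bar b_{n-1})=\eta.
\]
So $\Psi=\theta^I$. Hence $\theta\mapsto\theta^I$ is an isomorphism from
$\Con\Gamma(S)$ onto $\Con\Phi(S)$, and it sends $\Theta(a,b)$ to
$\Theta(\bar a,\bar b)$. It follows that $s\mapsto\Theta(\bar0,\bar s)$ is a
natural isomorphism from $S$ onto $\Conc\Phi(S)$. This proves (iii), and
Theorem~\ref{T:Equiv}.

Now suppose that $\Bow$ has a lifting in~$\VV$. Statement (a) of
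Theorem~\ref{T:Main} is Proposition~\ref{P:LiftTaut}, and (b) follows from
Theorem~\ref{T:Equiv}. For (c), let $L$ be a bounded lattice, and let
$U\in\VV$ be the reduct of $\Phi(L)$. The lattice $\Con\Phi(L)$ is
isomorphic to the ideal lattice of~$L$, so it contains a copy of $L$ as a
$0$,$1$-sublattice. In turn, it is a $0$,$1$-sublattice of $\Con U$.
Finally, by (T1), a Taylor term would be constant on the nontrivial
algebra~$A_0$, which is impossible for an idempotent term. This proves (d),
and Theorem~\ref{T:Main}.

\section{Discussion}\label{S:Discuss}

An idempotent variety without a Taylor term contains a two-element algebra
whose operations are projections \cite{Tayl}, and this algebra is strongly
Abelian. On the other hand, by Lemma~\ref{L:SAtaut}, a variety with a Taylor
term has no nontrivial strongly Abelian member. Theorem~\ref{T:Equiv} thus
gives the following dichotomy for Pudl\'ak's question.

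\begin{corollary}
Let $\VV$ be an idempotent variety. If $\VV$ has a Taylor term, then $\Bow$
has no lifting by $\VV$-expansions. Otherwise, the whole category $\Sem$ has
one.
\end{corollary}

The first alternative covers varieties that \cite{Bowtie} does not. An
example is the variety of commutative idempotent groupoids. It contains the
real line with the operation $(x+y)/2$. On this Abelian algebra a weak
difference term would be a Mal'cev operation, which no convex combination
is.

Theorem~\ref{T:Equiv} also applies beyond Taylor varieties. Monoids have no
Taylor term, but in a strongly Abelian monoid the equation
$x\cdot1=1\cdot x$ yields $x=1$. So $\Bow$ cannot be lifted by monoids,
whatever operations are added.

Additional operations cannot be dispensed with in Theorem~\ref{T:Equiv}.
For instance, a groupoid with constant multiplication is commutative and
strongly Abelian. Yet $\Bow$ has no lifting by commutative groupoids. By
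(T1), the multiplication of $A_0$ would be constant, and so $\Con A_0$ would
be a partition lattice, which never has four elements. We do not have a
description of the varieties in which $\Bow$ has a lifting without
additional operations. One natural case is the following.

\begin{problem}
Can $\Bow$ be lifted by semigroups?
\end{problem}

In Theorem~\ref{T:Groupoid} the unit cannot be omitted, since by Freese,
Lampe, and Taylor \cite{FLT} some algebraic lattices are not congruence
lattices of groupoids. Nor can embeddings be replaced by arbitrary
homomorphisms, as observed in \cite[Section~1]{Bowtie}.

Finally, our proof of Proposition~\ref{P:Eq4} needs the atoms of $\Eq(4)$ to
be atoms of the whole congruence lattice. So it does not settle whether
conclusions (b) and (c) of Theorem~\ref{T:Main} are equivalent.

\begin{problem}
Suppose that every bounded lattice has a $0$,$1$-embedding into the
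congruence lattice of a member of~$\VV$. Must $\VV$ contain a nontrivial
strongly Abelian algebra?
\end{problem}

\end{document}
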